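\documentclass[journal]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\supCN}{supCN}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSpace}{{\scshape PSpace}\xspace}

\begin{document}

\title{Modular Supervisory Control under Partial Observation: An Exact Condition and Its Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A modular plant is often controlled by synthesizing one supervisor for each module. We determine the plants for which this loses nothing, that is, for which the local supremal controllable and normal sublanguages compose to the global one whenever they are nonconflicting.
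  Komenda and Masopust gave sufficient conditions based on modified observation consistency. We replace them by a single condition, decision consistency, which is necessary and sufficient, and we find the weakest assumptions on the alphabets that guarantee it.
  We then classify its verification. For any fixed number of modules and any fixed alphabets in which every shared unobservable or uncontrollable event has a twin, the problem is trivial, polynomial, \PSpace-complete, or undecidable, and the alphabets show which case occurs. For two modules, we settle decidability for all alphabets.
  The characterization extends to global specifications.
\end{abstract}

\section{Introduction}
  The state space of a modular discrete-event system (DES) may be exponential in the number of modules, and synthesis under partial observation adds a second exponential. It is therefore common to compute a supervisor for each module and to run these supervisors in parallel. The result is safe, but it may be more restrictive than the monolithic supervisor.

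  We ask for which plants it never is. Let $\supCN(K,L)$ be the supremal controllable and normal sublanguage of $K$ with respect to $L$. The question is for which plants $L=\|_{i=1}^n L_i$ the identity
  \begin{equation}\label{main}
    \supCN(\|_{i=1}^n K_i,L)=\|_{i=1}^n \supCN(K_i,L_i)
  \end{equation}
  holds for all specifications $K_i\subseteq L_i$ with nonconflicting local suprema. If all events are observable, this is a question about supremal controllable sublanguages. If all events are controllable, it is a question about supremal normal sublanguages.

\subsection*{Systems with Complete Observation}
  Willner and Heymann~\cite{WH91} proved~\eqref{main} for prefix-closed specifications when every shared event is controllable. Lee and Wong~\cite{LW02} admitted uncontrollable shared events by requiring mutual controllability. Feng~\cite{Feng} and Schmidt and Breindl~\cite{SB11} used tools of hierarchical control instead: the observer property together with output or local control consistency.

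\subsection*{Systems with Partial Observation}
  Komenda and van Schuppen~\cite{KvS07} studied sufficient and necessary conditions in several modular and distributed settings, with local and with global specifications. For supremal normal sublanguages of local specifications, they obtained~\eqref{main} from mutual normality; see also Komenda et al.~\cite{KLvS19}.

  Our starting point is the work of Komenda and Masopust~\cite{KM23}. They proved~\eqref{main} for supremal normal sublanguages under two assumptions: the projection $P_i(L)$ of the plant to each module equals $L_i$, and $L$ satisfies \emph{modified observation consistency} (MOC), a notion from~\cite{KMhier}. To include controllability, they added the observer property and local control consistency~\cite[Theorems~3 and~16]{KM23}. They also showed that MOC holds if all shared events are observable, and left its decidability open.

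  Miao et al.~\cite{MKMJ26} recently proved that MOC is undecidable, and \PSpace-complete for plants in which every cycle contains an observable high-level event. This does not settle the status of~\eqref{main}, because neither MOC nor mutual normality is necessary for it (Example~\ref{exMOC}).

  In this paper, we give a condition that is necessary and sufficient for~\eqref{main}, with no further assumption on the plant (Theorem~\ref{thmExact}). We call it \emph{decision consistency} (DC). It treats controllability and normality at once, and hence it is exact under complete observation as well.

  Next, we determine the alphabets over which DC is automatic, both with and without the assumption $P_i(L)=L_i$ (Theorem~\ref{thmAlph}). In particular, this assumption can be deleted from \cite[Theorem~8 and Corollary~17]{KM23}. If it is kept, then unobservable events may be shared.

  We then classify the verification of DC by the way the modules are interconnected (Theorem~\ref{thmClass}). The source of undecidability is a \emph{fork}: a module that has a controllable observable event and is linked, through shared unobservable events, to an observable event that it does not see. The lower bounds assume that certain shared events come in pairs. For two modules, we find the boundary of decidability without this assumption (Theorem~\ref{thmTwo}). Finally, we treat global specifications (Corollary~\ref{corGlobal}).

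  The idea of reducing from the universality of rational relations is taken from Miao et al.~\cite{MKMJ26}. Their instances have no observable high-level event, and for such a module DC is decidable, so a different construction is needed. The word fork alludes to the information forks of Finkbeiner and Schewe~\cite{FS05}, which play a similar role in distributed reactive synthesis.

\section{Preliminaries and Definitions}
  We use the standard notions of supervisory control~\cite{CL08}. The empty string is $\eps$, and $\overline K$ is the prefix closure of $K$. For an alphabet $\Delta$, the projection $P_\Delta$ erases all events outside $\Delta$; we apply it to strings over any alphabet.

  The alphabet $\Sigma$ has a set $\Sigma_o$ of observable events and a set $\Sigma_c$ of controllable events. We write $P=P_{\Sigma_o}$ and $\Sigma_{uc}=\Sigma-\Sigma_c$. Let $L$ be prefix-closed. A language $K\subseteq L$ is \emph{controllable} with respect to $L$ if $\overline K\Sigma_{uc}\cap L\subseteq\overline K$, and \emph{normal} with respect to $L$ if $P^{-1}P(\overline K)\cap L=\overline K$. Both properties are preserved by unions, so $\supCN(K,L)$ exists. Both depend only on $\overline K$, so $\supCN(K,L)$ is prefix-closed if $K$ is.

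\subsection{Modular Supervisory Control}
  A \emph{modular plant} consists of nonempty prefix-closed languages $L_i\subseteq\Sigma_i^*$, for $i=1,\dots,n$, called modules. We put $\Sigma=\bigcup_i\Sigma_i$ and $P_i=P_{\Sigma_i}$. The global behavior is
  \[
    L=\|_{i=1}^n L_i=\{s\in\Sigma^*\mid P_i(s)\in L_i\text{ for all }i\}.
  \]
  An event is \emph{shared} if it belongs to at least two of the alphabets $\Sigma_i$. Each module inherits observability and controllability from $\Sigma$. Languages $S_i\subseteq\Sigma_i^*$ are \emph{nonconflicting} if $\overline{\|_i S_i}=\|_i\overline{S_i}$, which always holds if they are prefix-closed. For a set $C$ of modules, let $\Sigma_C=\bigcup_{j\in C}\Sigma_j$ and $P_C=P_{\Sigma_C}$.

  We often use the following standard way of merging strings; compare \cite[Lemma~4]{KM23}. The alphabet $\Gamma_2$ may be empty.

  \begin{lem}\label{glue}
    Let $\Gamma_1\cap\Gamma_2\subseteq\Delta$. Let $z\in\Delta^*$ and $r_j\in\Gamma_j^*$ satisfy $P_{\Gamma_j}(z)=P_\Delta(r_j)$, for $j=1,2$. Then there is $r\in(\Delta\cup\Gamma_1\cup\Gamma_2)^*$ with $P_\Delta(r)=z$ and $P_{\Gamma_j}(r)=r_j$, for $j=1,2$.
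  \end{lem}
  \begin{IEEEproof}
    Cut $r_j$ at its events from $\Delta$, and insert the pieces into $z$ between the corresponding events. The pieces of $r_j$ contain no event of $\Delta$ or of $\Gamma_{3-j}$, and hence they do not affect the other two projections.
  \end{IEEEproof}

\subsection{Decision Consistency}
  We call the events of $\Sigma_d=\Sigma_c\cap\Sigma_o$ \emph{decision events} and those of $\Sigma_f=\Sigma-\Sigma_d$ \emph{free events}. Thus an event is free if it is unobservable or uncontrollable. We write $\Sigma_{i,d}=\Sigma_i\cap\Sigma_d$ and $\Sigma_{i,f}=\Sigma_i\cap\Sigma_f$.

  Every string factors uniquely as $s=\hd(s)\tl(s)$, where the \emph{head} $\hd(s)$ is empty or ends with a decision event, and the \emph{tail} $\tl(s)$ belongs to $\Sigma_f^*$. The \emph{record} of $s$ is
  \[
    \rho(s)=P(\hd(s)),
  \]
  the observation of $s$ up to its last decision event. Clearly, $\rho(s)=\rho(P(s))$, appending free events does not change the record, and the record of a prefix of $s$ is a prefix of $\rho(s)$. The first two properties give $\rho(P_i(s))=\rho(P_i(\hd(s)))=\rho(P_i(\rho(s)))$. Consequently,
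  \begin{equation}\label{local}
    \rho(r)=\rho(s)\quad\text{implies}\quad\rho(P_i(r))=\rho(P_i(s)).
  \end{equation}

  A string is \emph{$i$-anchored} if it is empty or ends with an event of $\Sigma_{i,d}$. For such a string $s$, we have $\rho(s)=P(s)$ and $\rho(P_i(s))=P_i(P(s))$.

  \begin{defn}\label{defDC}
    A modular plant is \emph{decision consistent (DC) at $i$} if, for every $i$-anchored $s\in L$ and every $t\in L_i$ with $\rho(t)=\rho(P_i(s))$, there is $s'\in L$ such that
    \[
      P_i(s')=t\quad\text{and}\quad\rho(s')=\rho(s).
    \]
    The plant is \emph{DC} if it is DC at every $i$.
  \end{defn}

  For comparison, MOC requires that for all $s\in L$ and $t\in P_i(L)$ with $P(t)=P(P_i(s))$, some $s'\in L$ satisfies $P_i(s')=t$ and $P(s')=P(s)$. If all events are controllable, then $\rho(s)$ is $P(s)$ for every $s$, and DC differs from MOC in two places: $s$ must be $i$-anchored, and $t$ ranges over $L_i$. In that case, MOC and $P_i(L)=L_i$ together imply DC at $i$.

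\section{Synthesis for Modular DES with Local Specifications}
  We first express controllability and normality by records. The lemma is in the spirit of the formulas of Brandt et al.~\cite{Brandt90}. It applies to $L$ and to each $L_i$.

  \begin{lem}\label{sat}
    A language $S\subseteq L$ is controllable and normal with respect to $L$ if and only if $s\in\overline S$, $r\in L$, and $\rho(r)=\rho(s)$ imply $r\in\overline S$.
  \end{lem}
  \begin{IEEEproof}
    Let $S$ be controllable and normal, and let $s$ and $r$ be as stated. The heads of $r$ and $s$ have the same observation, so $\hd(r)\in\overline S$ by normality. We append the events of $\tl(r)$ one at a time. An unobservable event keeps the string in $\overline S$ by normality, and an uncontrollable event does so by controllability. Thus $r\in\overline S$.

    The converse holds because strings with the same observation have the same record, and because $\rho(se)=\rho(s)$ for $e\in\Sigma_{uc}$.
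  \end{IEEEproof}

  The next lemma takes the place of \cite[Lemma~2]{KM23}.

  \begin{lem}\label{proj}
    Let the plant be DC at $i$. If $S\subseteq L$ is controllable and normal with respect to $L$, then so is $P_i(S)$ with respect to $L_i$.
  \end{lem}
  \begin{IEEEproof}
    We use Lemma~\ref{sat} and $\overline{P_i(S)}=P_i(\overline S)$. Let $r\in\overline S$ and $t\in L_i$ satisfy $\rho(t)=\rho(P_i(r))$, and let $s$ be the longest $i$-anchored prefix of $r$. The rest of $r$ has no event of $\Sigma_{i,d}$, and hence $\rho(P_i(s))=\rho(t)$. By DC, there is $s'\in L$ with $P_i(s')=t$ and $\rho(s')=\rho(s)$. Since $s\in\overline S$, we get $s'\in\overline S$, and so $t\in P_i(\overline S)$.
  \end{IEEEproof}

  For specifications $K_i\subseteq L_i$, we abbreviate
  \[
    K=\|_{i=1}^n K_i,\quad S=\supCN(K,L),\quad S_i=\supCN(K_i,L_i).
  \]

  \begin{thm}\label{thmExact}
    For every modular plant, the following are equivalent.
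    \begin{enumerate}
      \item The plant is DC.
      \item $S\subseteq\|_{i=1}^n S_i$ for all $K_i\subseteq L_i$.
      \item $S=\|_{i=1}^n S_i$ for all $K_i\subseteq L_i$ such that the languages $S_i$ are nonconflicting.
      \item $S=\|_{i=1}^n S_i$ for all prefix-closed $K_i\subseteq L_i$.
    \end{enumerate}
    If the modules are regular, it suffices to consider regular specifications.
  \end{thm}
  \begin{IEEEproof}
    Assume 1). By Lemma~\ref{proj}, $P_i(S)$ is a controllable and normal sublanguage of $K_i$. Hence $P_i(S)\subseteq S_i$ for all $i$, which is 2).

    Assume 2), and let the $S_i$ be nonconflicting. Take $s\in\overline{\|_iS_i}$ and $r\in L$ with $\rho(r)=\rho(s)$. By~\eqref{local} and Lemma~\ref{sat}, $P_i(r)\in\overline{S_i}$ for all $i$, so $r\in\|_i\overline{S_i}=\overline{\|_iS_i}$. Thus $\|_iS_i$ is a controllable and normal sublanguage of $K$. It is therefore contained in $S$, and 3) follows.

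    Statement 3) implies 4), because prefix-closed specifications have prefix-closed, and hence nonconflicting, suprema.

    Finally, suppose that DC fails at $i$ for strings $s$ and $t$. We forbid $t$ and nothing else:
    \begin{equation}\label{witness}
      K_i=L_i-t\Sigma_i^*,\qquad K_j=L_j\ \text{ for }j\ne i.
    \end{equation}
    These specifications are prefix-closed, and they are regular if the modules are. We have $P_i(s)\notin S_i$, since otherwise Lemma~\ref{sat} would give $t\in\overline{S_i}\subseteq K_i$. To refute 4), it remains to show that $s\in S$. The language
    \[
      M=\{r\in L\mid\rho(r)\text{ is a prefix of }\rho(s)\}
    \]
    contains $s$ and is prefix-closed. By Lemma~\ref{sat}, it is controllable and normal. So it suffices to show that $M\subseteq K$.

    If $r\in M-K$, then $t$ is a prefix of $P_i(r)$, and hence some prefix $s'\in M$ of $r$ satisfies $P_i(s')=t$. A record retains all decision events. Therefore $\rho(s')$, $t$, $P_i(s)$, and $\rho(s)$ all contain the same number of events of $\Sigma_{i,d}$. Since $\rho(s)$ is empty or ends with such an event, its prefix $\rho(s')$ must be all of $\rho(s)$. This contradicts the choice of $s$ and $t$.
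  \end{IEEEproof}

  \begin{remark}
    The local supervisors jointly generate $\|_i\overline{S_i}$ and mark $\|_iS_i$. Nonconflictingness thus says exactly that their joint closed loop is nonblocking. Without it, this closed loop cannot coincide with the nonblocking monolithic one.
  \end{remark}

  By Theorem~\ref{thmExact}, every condition on the plant that guarantees~\eqref{main} implies DC. The following example shows that DC is strictly weaker than the earlier conditions for normality.

  \begin{exmp}\label{exMOC}
    Let $\Sigma_1=\{b\}$, $\Sigma_2=\Sigma_c=\{a,b\}$, and $\Sigma_o=\{a\}$. Let $L_1=\{\eps,b\}$ and $L_2=L=\{\eps,a,b\}$. The only $1$-anchored string is $\eps$, and $s'=t$ verifies DC at both modules. Hence~\eqref{main} holds.

    MOC fails at the first module for $s=a$ and $t=b$, since no string of $L$ contains both events. Mutual normality~\cite{KLvS19} requires here that $P^{-1}P(L_2)\cap P_1^{-1}(L_1)\subseteq L_2$, which fails for the string $ab$.
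  \end{exmp}

\section{Ensuring DC}
  We now look for assumptions on the alphabets alone. Join two modules by an edge if they share a free event, and call the connected components of this graph \emph{blocks}.

  \begin{thm}\label{thmAlph}
    Fix $\Sigma_1,\dots,\Sigma_n$, $\Sigma_o$, and $\Sigma_c$.
    \begin{enumerate}
      \item All plants over these alphabets are DC if and only if no free event is shared.
      \item All plants with $P_i(L)=L_i$, for $i=1,\dots,n$, are DC if and only if, in each block, either no module has a decision event or all modules have the same observable events.
    \end{enumerate}
  \end{thm}
  \begin{IEEEproof}
    We prove both sufficiency claims together. Let $s$ and $t$ be as in Definition~\ref{defDC}. Let $C$ be the block of $i$, and let $D$ be the set of the other modules, so that $\Sigma_C\cap\Sigma_D\subseteq\Sigma_d$. There is $r\in\|_{j\in C}L_j$ with $P_i(r)=t$. In 1), this is because $C=\{i\}$, and in 2), because $t\in P_i(L)$.

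    If $\Sigma_C$ has no decision event, then $s=\eps$ and $\Sigma_C\cap\Sigma_D=\emptyset$, and we take $s'=r$. Otherwise, $\Sigma_C\cap\Sigma_o\subseteq\Sigma_i$, and so
    \[
      P(\hd(r))=\rho(t)=P_i(P(s))=P_C(P(s)).
    \]
    Lemma~\ref{glue} with $\Delta=\Sigma_o$ gives $u$ such that $P(u)=P(s)$, $P_C(u)=\hd(r)$, and $P_D(u)=P_D(s)$. Put $s'=u\tl(r)$. The tail of $r$ has no event of $\Sigma_D$, and hence $P_C(s')=r$ and $P_D(s')=P_D(s)$. Thus $s'\in L$, $P_i(s')=t$, and $\rho(s')=\rho(u)=\rho(s)$.

    For necessity in 1), let module $i$ share a free event $b$. Put $L_i=\{\eps,b\}$ and $L_j=\{\eps\}$ for $j\ne i$. Then $L=\{\eps\}$, and DC fails for $s=\eps$ and $t=b$.

    For necessity in 2), take a block that violates the condition. If its modules do not all have the same decision events, then there are modules $i$ and $j$ that share a free event $b$, and a decision event $c\in\Sigma_j-\Sigma_i$. In this case, let
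    \[
      L=\overline{\{cb\}},\qquad s=\eps,\qquad t=b.
    \]
    Otherwise, all its modules contain a decision event $c$, and there are modules $i$ and $j$ that share a free event $b$, and an observable uncontrollable event $a\in\Sigma_j-\Sigma_i$. In this case, let
    \[
      L=\overline{\{ac,cb\}},\qquad s=ac,\qquad t=cb.
    \]
    In both cases, put $L_m=P_m(L)$ for all $m$. Since $L_j=L$, these modules compose to $L$. We have $\rho(t)=\rho(P_i(s))$, the only string of $L$ that projects to $t$ is $cb$, and $\rho(cb)=c\ne\rho(s)$. Hence DC fails.
  \end{IEEEproof}

  For supremal normal sublanguages, where $\Sigma_c=\Sigma$, the condition in 2) says that \emph{modules that share an unobservable event have the same observable events}. This is the weakest assumption on the alphabets that can replace the observability of shared events in \cite[Theorem~8]{KM23}.

  By 1), any plant becomes DC if the modules of each block are merged into one, and no finer grouping works for all plants.

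\section{Verifying DC}
  In this section, the number $n$ and the alphabets $\Sigma_1,\dots,\Sigma_n,\Sigma_o,\Sigma_c$ are fixed. The input consists of deterministic finite automata (DFAs) generating $L_1,\dots,L_n$. By Theorem~\ref{thmExact}, verifying DC is the same as deciding whether~\eqref{main} holds for all prefix-closed specifications.

  \begin{defn}
    Join two modules by an edge if they share an unobservable event, and call the connected components \emph{clusters}. Module $i$ is a \emph{fork} if $\Sigma_{i,d}\ne\emptyset$ and some module of its cluster has an observable event outside $\Sigma_i$.

    The alphabets are \emph{balanced} if any two modules that share a free event have the same free events.

    A \emph{twin} of an event is another event that belongs to the same modules and has the same observability and controllability status.
  \end{defn}

  \begin{thm}\label{thmClass}
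    Assume that every shared free event has a twin. Then the verification of DC is
    \begin{enumerate}
      \item trivial, with a positive answer, if no free event is shared;
      \item solvable in polynomial time if there is no fork and the alphabets are balanced;
      \item \PSpace-complete if there is no fork and the alphabets are not balanced;
      \item undecidable if there is a fork, even for plants with $P_i(L)=L_i$ for all $i$.
    \end{enumerate}
    Statements 1) and 2), and membership in \PSpace, hold without the assumption on twins.
  \end{thm}

  Duplicating events affects neither forks nor balance, so the theorem covers every pattern of interconnection. Statement 1) is part of Theorem~\ref{thmAlph}. The rest follows from Lemmas~\ref{upper}--\ref{undec} below.

  \begin{exmp}
    Let $a$ and $c$ be decision events, let $b$, $b'$, and $h$ be unobservable, and let $\Sigma_1=\{c,b,b'\}$. The four cases of the theorem occur for $\Sigma_2=\{c,h\}$, $\{c,b,b'\}$, $\{c,b,b',h\}$, and $\{a,b,b'\}$, respectively.
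  \end{exmp}

\subsection{Upper Bounds}
  Miao et al.~\cite{MKMJ26} express MOC as an inclusion of relations. We do the same for DC, encoding each pair by one string. Fix $i$, put $\Delta=\Sigma_i\cup\Sigma_o$, and define
  \begin{align*}
    Y_i=\{zv\mid{}& z\in\Delta^*\text{ is $i$-anchored},\ P(z)\in P(L),\\
                  & v\in\Sigma_{i,f}^*,\ P_i(z)v\in L_i\},\\
    X_i=\{P_\Delta(u)&P_i(u')\mid uu'\in L,\\
                  & u\text{ is $i$-anchored},\ u'\in\Sigma_f^*\}.
  \end{align*}
  Since $n$ is fixed, the product automaton for $L$ has polynomial size. Hence both languages are accepted by nondeterministic finite automata (NFAs) constructible in polynomial time; the NFAs guess where the head ends. We write $x\sim y$ if $P(x)=P(y)$ and $P_i(x)=P_i(y)$.

  \begin{lem}\label{encode}
    The plant is DC at $i$ if and only if, for every $y\in Y_i$, there is $x\in X_i$ with $x\sim y$.
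  \end{lem}
  \begin{IEEEproof}
    Every $y\in X_i\cup Y_i$ has an $i$-anchored head and a tail in $\Sigma_{i,f}^*$. Hence $P(y)=\rho(y)P(\tl(P_i(y)))$, and two such strings are equivalent exactly if they yield the same pair $(\rho(y),P_i(y))$.

    The pairs yielded by $Y_i$ are the pairs $(\rho(s),t)$ with $s$ and $t$ as in Definition~\ref{defDC}. Indeed, given $zv\in Y_i$, take $t=P_i(z)v$ and a shortest $s\in L$ with $P(s)=P(z)$. Conversely, given $s$ and $t$, Lemma~\ref{glue} merges $P(s)$ and $\hd(t)$ into a string $z\in\Delta^*$. These two strings are both empty or end with the same event of $\Sigma_{i,d}$, so $z$ is $i$-anchored and $z\tl(t)\in Y_i$.

    The pairs yielded by $X_i$ are the pairs $(\rho(s'),P_i(s'))$ for $s'\in L$ with an $i$-anchored head. Every $s'$ with $\rho(s')=\rho(s)$ has such a head, and the claim follows.
  \end{IEEEproof}

  \begin{lem}\label{upper}
    If module $i$ is not a fork, then DC at $i$ is equivalent to $Y_i\subseteq X_i$ and can be decided in polynomial space. If, in addition, the alphabets are balanced, it can be decided in polynomial time.
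  \end{lem}
  \begin{IEEEproof}
    Let $y=zv\in Y_i$ and $x=P_\Delta(u)P_i(u')\in X_i$ satisfy $x\sim y$. We show that $y\in X_i$. If $\Sigma_{i,d}=\emptyset$, then $x,y\in\Sigma_i^*$, and so $x=y$.

    Otherwise, let $C$ be the cluster of $i$, and let $D$ be the set of the other modules. Then $\Sigma_C\cap\Sigma_D$ and $\Sigma_D\cap\Delta$ consist of observable events, and $\Sigma_C\cap\Delta=\Sigma_i$ because $i$ is not a fork. From $x\sim y$, we get $P(z)=P(u)$, $P_i(z)=P_i(u)$, and $v=P_i(u')$. Lemma~\ref{glue} therefore gives $r$ with
    \[
      P_\Delta(r)=z,\qquad P_C(r)=P_C(u),\qquad P_D(r)=P_D(u).
    \]
    Thus $ru'\in L$. Since $z$ is $i$-anchored, so is $\hd(r)$, and $\tl(r)$ has no event of $\Delta$. The factorization of $ru'$ into $\hd(r)$ and $\tl(r)u'$ shows that $y\in X_i$.

    By Lemma~\ref{encode}, DC at $i$ is now the inclusion $Y_i\subseteq X_i$, and inclusion of NFAs is in \PSpace.

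    Next, let the alphabets be balanced. Let $C$ now be the block of $i$, and $D$ its complement. Every module of $C$ has the free events $\Sigma_{i,f}$, and no module of $D$ contains any of them. In particular, $\Sigma_C\subseteq\Delta$ and $\Sigma_D\cap\Delta\subseteq\Sigma_o$. We claim that $y=zv\in Y_i$ belongs to $X_i$ if and only if $P_j(y)\in L_j$ for all $j\in C$.

    If $y=P_\Delta(u)P_i(u')\in X_i$, then $P_j(y)=P_j(uu')\in L_j$ for $j\in C$. Conversely, choose $s\in L$ with $P(s)=P(z)$. Lemma~\ref{glue} gives $r$ with $P_\Delta(r)=z$ and $P_D(r)=P_D(s)$. Then $P_C(rv)=P_C(y)$ and $P_D(rv)=P_D(s)$, so $rv\in L$. The factorization into $\hd(r)$ and $\tl(r)v$ shows that $y\in X_i$.

    DC at $i$ thus reduces to the inclusions $P_j(Y_i)\subseteq L_j$, for $j\in C$. Each is an inclusion of an NFA in a DFA, which can be tested in polynomial time.
  \end{IEEEproof}

\subsection{Lower Bounds}
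  \begin{lem}\label{hard}
    If the alphabets are not balanced and every shared free event has a twin, then the verification of DC is \PSpace-hard.
  \end{lem}
  \begin{IEEEproof}
    There are modules $i$ and $j$ that share a free event $b$, and a free event $h\in\Sigma_j-\Sigma_i$. Let $b'$ be a twin of $b$. It is \PSpace-hard to decide whether an NFA over two letters, with one initial state and all states accepting, accepts every string~\cite{KRS09}. Let $\mathcal A$ be such an NFA over $\{b,b'\}$, with states $1,\dots,N$.

    Let $M$ be the prefix closure of the set of all strings
    \[
      h^{q_1}x_1h^{q_2}x_2\cdots h^{q_\ell}x_\ell h^{g},\qquad \ell,g\ge0,
    \]
    such that $\mathcal A$ has a run from its initial state that reads $x_1\cdots x_\ell$ and enters the states $q_1,\dots,q_\ell$. A DFA with $O(N^2)$ states generates $M$: it stores the current state of $\mathcal A$ and counts the events $h$ up to $N+1$.

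    Put $L_m=M$ if $\Sigma_m$ contains both $b$ and $h$, and $L_m=(\Sigma_m\cap\{b,b',h\})^*$ otherwise. Then $L=M$. No decision event occurs, so DC says that $L_m\subseteq P_m(M)$ for all $m$. Since $h^*\subseteq M$, this holds if and only if $P_i(M)=\{b,b'\}^*$. Finally, $P_i(M)$ is the language of $\mathcal A$.
  \end{IEEEproof}

  Let $\Gamma=\{0,1,a\}$ and $\pi=P_{\{0,1\}}$, and let $|w|_a$ be the number of letters $a$ in $w$. Call a regular language $R\subseteq\Gamma^*$ \emph{full} if, for all $x\in\{0,1\}^*$ and $\ell\ge0$, some $w\in R$ satisfies $\pi(w)=x$ and $|w|_a=\ell$. Fullness is the universality of a rational subset of $\{0,1\}^*\times a^*$, which is undecidable by the theorem of Ibarra and Lisovik~\cite{Ibarra78,Lisovik79}; see also~\cite{Sak92}. We may assume that
  \begin{equation}\label{onto}
    \pi(R)=\{0,1\}^*\quad\text{and}\quad P_{\{a\}}(R)=a^*,
  \end{equation}
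  since these equalities are decidable and necessary for fullness.

  \begin{lem}\label{undec}
    If there is a fork and every shared unobservable event has a twin, then the verification of DC is undecidable, even for plants with $P_m(L)=L_m$ for all $m$.
  \end{lem}
  \begin{IEEEproof}
    Let $i$ be a fork, let $c\in\Sigma_{i,d}$, and let $a\notin\Sigma_i$ be an observable event of its cluster. Take a shortest path $i=j_0,j_1,\dots,j_k$ in the cluster with $a\in\Sigma_{j_k}$; note that $k\ge1$. For $p=1,\dots,k$, choose a pair $B_p=\{0_p,1_p\}$ of unobservable events shared by $j_{p-1}$ and $j_p$. The pairs are disjoint, because otherwise the path could be shortened.

    Given $R$ satisfying~\eqref{onto}, define a morphism $\varphi$ on $\Gamma^*$ and a string $e$ by
    \begin{gather*}
      \varphi(a)=a,\qquad
      \varphi(\beta)=0_k\cdots0_1\,\beta_1\cdots\beta_k\ \text{ for }\beta\in\{0,1\},\\
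      e=1_k\cdots1_1\,c.
    \end{gather*}
    Intuitively, module $j_k$ sends a request along the path, and module $i$ replies with a bit. The string $e$ ends the exchange. Let
    \[
      L=\overline{\varphi(\Gamma^*)\cup\varphi(R)e}
      \quad\text{and}\quad L_m=P_m(L)\text{ for all }m.
    \]
    DFAs for these languages can be computed from $R$.

    \emph{The modules compose to $L$.} The inclusion $L\subseteq\|_mL_m$ is clear, so let $u\in\|_mL_m$. Put $\Theta_0=B_1\cup\{c\}$, $\Theta_p=B_p\cup B_{p+1}$ for $0<p<k$, and $\Theta_k=B_k\cup\{a\}$. Since $\Theta_p\subseteq\Sigma_{j_p}$, we have $P_{\Theta_p}(u)\in P_{\Theta_p}(L)\subseteq\overline{N_p}$, where
    \begin{align*}
      N_0&=\{0_1\beta_1\mid\beta\in\{0,1\}\}^*\,1_1c,\\
      N_p&=\{0_{p+1}0_p\beta_p\beta_{p+1}\mid\beta\in\{0,1\}\}^*\,1_{p+1}1_p,\\
      N_k&=\psi(\Gamma^*)\cup\psi(R)1_k,
    \end{align*}
    with $0<p<k$, $\psi(a)=a$, and $\psi(\beta)=0_k\beta_k$.

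    Consider a token that is initially held by $N_k$. The odd-numbered occurrences of events of $B_p$ pass it from $N_p$ to $N_{p-1}$, and the even-numbered ones pass it back. By their form, the languages allow an event that passes the token on, or an event $a$ or $c$, only while they hold the token. Hence the next event of $u$ is always one that the holder executes.

    Suppose that $u$ has the prefix $\varphi(w)$, so that $N_k$ holds the token. The next event can be $a$ or $0_k$, or it can be $1_k$ if $w\in R$. After $0_k$, the successive holders can only execute $0_{k-1},\dots,0_1$, then some $\beta_1$, and then $\beta_2,\dots,\beta_k$, which completes $\varphi(w\beta)$. After $1_k$, they can only execute $1_{k-1},\dots,1_1,c$, and then no event is possible. By induction, $u\in L$.

    \emph{DC implies that $R$ is full.} Given $x$ and $\ell$, use~\eqref{onto} to choose $w,w'\in R$ with $|w|_a=\ell$ and $\pi(w')=x$. Let $s=\varphi(w)e$ and $t=P_i(\varphi(w')e)$. Then $s$ is $i$-anchored and $\rho(t)=c=\rho(P_i(s))$. The string $s'$ given by DC contains $c$, and so $s'=\varphi(w'')e$ for some $w''\in R$. Since $B_1\subseteq\Sigma_i$, the equality $P_i(s')=t$ gives $\pi(w'')=x$. The equality $\rho(s')=\rho(s)=a^\ell c$ gives $|w''|_a=\ell$.

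    \emph{If $R$ is full, then DC holds at every module $m$.} Let $s\in L$ be $m$-anchored, and let $t=P_m(r)$, with $r\in L$, satisfy $\rho(t)=\rho(P_m(s))$. The event $c$ occurs only at the end of a string of $L$. Hence, if $c\notin\Sigma_m$, then $s$ does not contain $c$, and we may choose $r$ without $c$. There are three cases.
    \begin{itemize}
      \item Let $a\in\Sigma_m$. All observable events of $r$ and $s$ then belong to $\Sigma_m$, and so $\rho(r)=\rho(t)=\rho(P_m(s))=\rho(s)$. We take $s'=r$.
      \item Let $a\notin\Sigma_m$ and $s=\eps$. Then $r$ does not contain $c$. We obtain $s'$ by erasing all events $a$ from $r$. It belongs to $L$, because a full language contains $\{0,1\}^*$. Moreover, $P_m(s')=t$ and $\rho(s')=\eps$.
      \item Let $a\notin\Sigma_m$ and $s\ne\eps$. Then $s$ and $t$ end with $c$, so $s=\varphi(w)e$ and $r=\varphi(w')e$ for some $w,w'\in R$. By fullness, there is $w''\in R$ with $\pi(w'')=\pi(w')$ and $|w''|_a=|w|_a$. We take $s'=\varphi(w'')e$.
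    \end{itemize}
    Thus the plant is DC if and only if $R$ is full.
  \end{IEEEproof}

\subsection{Two Modules}
  The assumption on twins cannot be deleted from statement 4) of Theorem~\ref{thmClass}: the next theorem shows that some forks are decidable. For two modules, it gives the exact boundary.

  \begin{thm}\label{thmTwo}
    Let $n=2$, let $B$ be the set of shared unobservable events, and let $A_i=\Sigma_o-\Sigma_i$. The verification of DC is undecidable if and only if, for some $i\in\{1,2\}$,
    \[
      \Sigma_{i,d}\ne\emptyset\quad\text{and}\quad|A_i|\cdot|B|\ge2.
    \]
  \end{thm}
  \begin{IEEEproof}
    Suppose that the condition holds for $i=1$, and let $c\in\Sigma_{1,d}$. If $|B|\ge2$, the proof of Lemma~\ref{undec} applies with $k=1$, since it uses twins only to choose the pairs $B_p$.

    So let $B=\{b\}$, and let $a_0,a_1\in A_1$ be distinct. Given $R$ satisfying~\eqref{onto}, define $\varphi(\beta)=a_0a_\beta$ for $\beta\in\{0,1\}$ and $\varphi(a)=bb$. Put
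    \[
      Z=\varphi(\Gamma^*)\cup\varphi(R)a_1,\qquad L=\overline{Zbc},\qquad L_m=P_m(L).
    \]
    Then $L_1=\overline{(bb)^*bc}$. We check that $L_1\|L_2=L$. This is clear if $c\in\Sigma_2$, since then $L_2=L$. Otherwise, $L_2=\overline{Zb}$, and only strings $ucu'\in L_1\|L_2$ need attention. Here $u$ has an odd number of events $b$, and $u'$ has none. Every string of $L_2$ with an odd number of events $b$ belongs to $Zb$. Hence $u'=\eps$ and $uc\in L$.

    DC holds at module 2 as in the first case of the proof of Lemma~\ref{undec}. At module 1, if $s=\eps$, then $t\in b^*\subseteq L$, and we take $s'=t$. Otherwise, $t=b^{2\ell+1}c$, and $\rho(s)$ is $\varphi(x)c$ or $\varphi(x)a_1c$ with $x\in\{0,1\}^*$. By~\eqref{onto}, all these combinations occur. In the first case, $s'=\varphi(xa^\ell)bc$ works. In the second case, $s'$ must be $\varphi(w)a_1bc$ with $w\in R$, $\pi(w)=x$, and $|w|_a=\ell$. Thus the plant is DC if and only if $R$ is full.

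    Now suppose that the condition fails for both modules. A module that is not a fork is handled by Lemma~\ref{upper}. For a fork $i$, we have $A_i=\{a\}$ and $B=\{b\}$. Let $H$ be the set of unobservable events of $\Sigma_i$ other than $b$, and let $X'$ and $Y'$ result from $X_i$ and $Y_i$ by erasing $H$. We claim that DC at $i$ holds if and only if every string of $Y'$ is $\sim$-equivalent to a string of $X'$.

    Necessity follows from Lemma~\ref{encode}. Conversely, for given $s$ and $t$, the stated property and the proof of that lemma yield $s''\in L$ such that $\rho(s'')=\rho(s)$ and $P_i(s'')$ agrees with $t$ after erasing $H$. We erase $H$ from $s''$ and merge the result with $t$ by Lemma~\ref{glue}. The events of $H$ are unobservable and not shared, so this gives the required $s'$.

    The languages $X'$ and $Y'$ are regular and over $\Sigma_o\cup\{b\}$. On this alphabet, $P$ erases only $b$, and $P_i$ erases only $a$. Hence $\sim$ is the congruence generated by $ab=ba$, and we have to decide whether $X'\cup Y'$ and $X'$ define the same trace language. Equivalence of regular trace languages is decidable if the independence relation is transitive, that is, if its graph is a disjoint union of cliques~\cite{AH89}. A single commuting pair has this property.
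  \end{IEEEproof}

\section{Synthesis for Modular DES with Global Specifications}
  Coordination control~\cite{KMvS15,KM23} reduces a global specification to local ones. One chooses an alphabet $\Sigma_\kappa\subseteq\Sigma$ that contains all shared events. With $P_{i+\kappa}$ the projection to $\Sigma_i\cup\Sigma_\kappa$, the \emph{extended plant} has the modules $L_{i+\kappa}=P_{i+\kappa}(L)$, which again compose to $L$. A specification $K\subseteq L$ is \emph{conditionally decomposable} if $K=\|_iP_{i+\kappa}(K)$.

  \begin{cor}\label{corGlobal}
    The identity
    \[
      \supCN(K,L)=\|_{i=1}^n\supCN(P_{i+\kappa}(K),L_{i+\kappa})
    \]
    holds for all conditionally decomposable $K\subseteq L$ with nonconflicting local suprema if and only if the extended plant is DC. In particular, it holds if $\Sigma_\kappa\subseteq\Sigma_d$ or if $\Sigma_o\subseteq\Sigma_\kappa$.
  \end{cor}
  \begin{IEEEproof}
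    Sufficiency is Theorem~\ref{thmExact} for the extended plant. If that plant is not DC, take the specifications $K_j$ of~\eqref{witness} and let $K=\|_jK_j$. Since $P_{j+\kappa}(K)\subseteq K_j$, the prefix-closed language $K$ is conditionally decomposable. Replacing $K_j$ by $P_{j+\kappa}(K)$ cannot enlarge the local suprema, and so the identity still fails. The two special cases follow from statements 1) and 2) of Theorem~\ref{thmAlph}, respectively.
  \end{IEEEproof}

  The first special case is contained in \cite[Corollary~19]{KM23}. The second is the modular form of the assumption of~\cite{KMhier} that all observable events are high-level events. Here it covers controllability as well, without the observer property or control consistency.

\section{Conclusions}
  We showed that decision consistency characterizes the modular plants for which local synthesis of controllable and normal supervisors is always maximally permissive. We determined the alphabets that guarantee it, and classified its verification for every pattern of interconnection. Since the verification is undecidable in general, no decidable condition on regular plants can be both necessary and sufficient. This concerns guarantees for all specifications; for given regular specifications, one can compute both sides of~\eqref{main}.

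  The classification is incomplete for alphabets in which some shared free event has no twin. There, our upper bounds still apply and decidability is settled for two modules. The exact complexity of the decidable cases, and the boundary of decidability for three or more modules, remain open.

\end{document}
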